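\documentclass[12pt]{amsart}

\usepackage[a4paper,top=2.5cm,bottom=3.0cm,left=2.6cm,right=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\D{{\mathbb D}}
\newcommand{\Id}{\mathbb I}
\newcommand{\rd}{{\mathrm d}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cV{{\mathcal V}}
\newcommand\cX{{\mathcal X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\Im}{\operatorname{Im}}

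\begin{document}

\title[P\'olya's inequality in axisymmetric domains]
{P\'olya's eigenvalue inequality in axisymmetric domains with simply connected section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the Dirichlet eigenvalues of a three-dimensional axisymmetric domain one Fourier mode at a time. If the meridian section is simply connected, each mode obeys a bound of P\'olya type, whose density does not depend on the domain and is given by the recurrence coefficients of a family of orthogonal polynomials. It follows that every eigenfrequency is at least the value conjectured by P\'olya minus $4/(3\bar r)$, where $\bar r$ is the distance from the centroid of the section to the axis. We then prove P\'olya's conjecture itself, for all eigenvalues, under an explicit flatness condition. This covers every toroidal domain whose section is simply connected and has a diameter at most $1/12$ of its distance to the axis. No regularity or convexity is assumed. The main tool extends the planar theorem of Tang and Wang to a class of Schr\"odinger operators with sign-changing potentials.
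\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\breve\Omega\subset\R^3$ be a bounded open set that is invariant under the rotations about the $z$-axis, and let $\Omega\subset(0,\infty)\times\R$ be its meridian section in the variables $(r,z)$. Expansion in the functions $e^{ik\theta}$ turns the Laplacian on $\breve\Omega$ into a family of operators on $\Omega$, see \cite{BDMbook}. To get back from this family to $\breve\Omega$ one needs estimates with a precise dependence on $k$. Costabel, Dauge and Hu \cite{CDH} obtained such estimates for the Sobolev norms, with constants that depend neither on the mode nor on the domain.

We look for estimates of the same universal kind for the spectrum. Let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\breve\Omega$ and $N(\lambda)=\#\{j:\lambda_j<\lambda\}$. In terms of approximation, $N(\lambda)$ is the least dimension of a space from which every $u\in H^1_0(\breve\Omega)$ can be approximated in $L^2$ with an error at most $\lambda^{-1/2}\|\nabla u\|_{L^2}$. The best domain-independent bound one can hope for is the leading term of Weyl's law,
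\begin{equation}
\label{e:polya}
   N(\lambda)\le \frac{|\breve\Omega|}{6\pi^2}\,\lambda^{3/2}
   \qquad\text{for all }\lambda>0 .
\end{equation}
This is the conjecture of P\'olya \cite{Polya54} in dimension three. For general domains it is known with an extra factor, for instance $(5/3)^{3/2}$ by the inequalities of Berezin \cite{Berezin} and Li and Yau \cite{LiYau}. It has been proved for tiling domains \cite{Polya61}, for certain products \cite{Laptev,HeWang}, for balls \cite{FLPS} and spherical shells \cite{LiShells}, for thin sectors of convex analytic bodies of revolution \cite{FreitasSalavessa}, and for some tiles from which pieces are removed \cite{JiangLin}.

In the plane, Tang and Wang \cite{TangWang} have recently proved the conjecture for all bounded simply connected domains, and Baur \cite{Baur} has turned their inequality into an identity. A direct application of their theorem to a meridian section does not give the constant in \eqref{e:polya}. Indeed, the mode $k$ carries the potential $k^2/r^2$, which is of the same order as $\lambda$ for most of the relevant modes and divides $\Omega$ into a classically allowed and a forbidden part. The purpose of this paper is to take this potential into account without loss in the leading term.

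\subsection{Main results}
Our only standing assumption, besides boundedness, is
\begin{equation}
\label{e:S}
   \text{every connected component of $\Omega$ is simply connected.}
\end{equation}
It holds for all simply connected axisymmetric domains (Remark \ref{r:sc}) and for all solid tori generated by a simply connected section. We write $|\Omega|$ for the area of $\Omega$, and
\[
   \bar r=\frac1{|\Omega|}\int_\Omega r\,\rd r\,\rd z,\qquad R=\sup_\Omega r,
   \qquad\text{so that}\quad |\breve\Omega|=2\pi\bar r\,|\Omega| .
\]
Let $\ell(r,z)$ be the length of the longest open segment that is parallel to the axis, contains $(r,z)$ and lies in $\Omega$. We set $L=\sup_\Omega\ell$.

\begin{theorem}
\label{t:all}
Under assumption \eqref{e:S}, we have for all $\lambda>0$
\begin{equation}
\label{e:all}
   N(\lambda)\le \frac{|\breve\Omega|}{6\pi^2}\,\lambda^{3/2}+\frac{4}{3\pi}\,|\Omega|\,\lambda .
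\end{equation}
In particular
\begin{equation}
\label{e:freq}
   \sqrt{\lambda_j}\ \ge\ \Big(\frac{6\pi^2 j}{|\breve\Omega|}\Big)^{1/3}-\frac{4}{3\bar r}
   \qquad\text{for all } j\ge1 .
\end{equation}
\end{theorem}

Neither the size nor the regularity of the boundary enters \eqref{e:all}. The remainder can therefore be absorbed when there is enough boundary transversal to the axis.

\begin{theorem}
\label{t:polya}
Under assumption \eqref{e:S}, we have for all $\lambda>0$
\begin{equation}
\label{e:gain}
   N(\lambda)\le \frac{|\breve\Omega|}{6\pi^2}\,\lambda^{3/2}
   -\frac\lambda2\int_\Omega\Big(\frac{r^3}{10\,R^2\max\{\ell,\pi/\sqrt\lambda\}}-1\Big)\,\rd r\,\rd z .
\end{equation}
P\'olya's conjecture \eqref{e:polya} holds in $\breve\Omega$ as soon as
\begin{equation}
\label{e:flat}
   10\,L\le \bar r^{\,3}/R^2 .
\end{equation}
This is the case whenever the diameter of $\Omega$ is at most $1/12$ of its distance to the axis.
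\end{theorem}

Thus every bounded simply connected plane domain, whatever its shape, generates a toroidal domain that satisfies \eqref{e:polya}, once it is placed twelve diameters away from the axis. Condition \eqref{e:flat} also admits flat bodies that meet the axis. We do not prove \eqref{e:polya} for all axisymmetric domains. Section \ref{s:comp} says what is left open.

Both theorems come from a bound for each Fourier mode. Let $N_k(\lambda)$ be the number of eigenvalues below $\lambda$ of the Laplacian restricted to the functions $w(r,z)e^{ik\theta}$. For $r\ge0$, let $\pi_0,\pi_1,\dots$ be the orthonormal polynomials, with positive leading coefficients, of the weight
\begin{equation}
\label{e:weight}
   \mu_r(x)=\frac1\pi\sqrt{\frac{1+x}{1-x}}\;e^{2rx},\qquad -1<x<1 .
\end{equation}
Their recurrence coefficients $a_n=a_n(r)$ and $b_n=b_n(r)$, with $a_0=0$, are defined by
\[
   x\pi_n=a_{n+1}\pi_{n+1}+b_n\pi_n+a_n\pi_{n-1}.
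\]

\begin{theorem}
\label{t:mode}
For $k\ge1$ set $\rho_k(r)=1-4a_k(r)^2$. Under assumption \eqref{e:S},
\begin{equation}
\label{e:mode}
   N_{\pm k}(\lambda)\le\frac{\lambda}{4\pi}\int_\Omega\rho_k(\sqrt\lambda\,r)\,\rd r\,\rd z
   \qquad\text{for all } k\ge1,\ \lambda>0 .
\end{equation}
For all $r>0$ the densities satisfy
\begin{equation}
\label{e:rho}
   \rho_k(r)\ge\Big(1-\frac{k(k-\frac12)}{r^2}\Big)_+
   \qquad\text{and}\qquad
   \sum_{k\ge1}\rho_k(r)\le\frac23\,r+\frac76 .
\end{equation}
\end{theorem}

The density predicted by phase space volume is $(1-k^2/r^2)_+$. By \eqref{e:rho}, the excess of $\rho_k$ over it is nonnegative, and its sum over all $k\ge1$ is at most $13/6$.

Section \ref{s:red} reduces the problem to the meridian domain. Section \ref{s:plane} proves an eigenvalue bound for plane Schr\"odinger operators, given a solution of a certain differential system. In Section \ref{s:dens} we solve this system for each Fourier mode and prove Theorem \ref{t:mode}. The modes are summed in Section \ref{s:main}, and Section \ref{s:comp} compares the results with earlier ones.

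\section{Fourier modes and counting functions}
\label{s:red}

\begin{notation}
For a quadratic form $\mathcal Q$ on $C^\infty_c(\Omega)$, we denote by $\ind\mathcal Q$ the largest dimension of a subspace on which $\mathcal Q$ is negative definite. Inner products are linear in the second argument. For vectors $e,g$ in a Hilbert space, $eg^*$ is the operator $v\mapsto\langle g,v\rangle e$. The set $\N$ contains $0$.
\end{notation}

All our statements are invariant under dilations, so \emph{we take $\lambda=1$ in the proofs} and omit this argument. For real $\nu\ge0$ put
\begin{equation}
\label{e:Nnu}
   N_\nu=\ind\int_\Omega\Big(|\partial_rw|^2+|\partial_zw|^2+\frac{\nu^2}{r^2}|w|^2-|w|^2\Big)\,r\,\rd r\,\rd z .
\end{equation}
For an integer $\nu=k$, the first three terms give, up to the factor $2\pi$, the squared seminorm of the space $H^1_{(k)}(\Omega)$ of \cite{CDH}. The axis has zero capacity, so the test functions that vanish near it are dense in $H^1_0(\breve\Omega)$. Hence \eqref{e:Nnu} agrees with our earlier definition of $N_k$, and
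\begin{equation}
\label{e:sum}
   N=N_0+2\sum_{k\ge1}N_k .
\end{equation}
With $v=\sqrt r\,w$ and $\nabla=(\partial_r,\partial_z)$ we obtain
\begin{equation}
\label{e:qk}
   N_k=\ind\int_\Omega\big(|\nabla v|^2-q_k|v|^2\big)\,\rd r\,\rd z,
   \qquad q_k(r)=1-\frac{k^2-\frac14}{r^2}.
\end{equation}
From now on, integrals over plane sets are taken with respect to $\rd r\,\rd z$.

\begin{remark}
\label{r:sc}
If $\breve\Omega$ is simply connected, then \eqref{e:S} holds. Indeed, a loop in $\Omega$ can be contracted in $\breve\Omega$. Composing the contraction with $(r,z,\theta)\mapsto(\max\{r,\varepsilon\},z)$, for a small $\varepsilon>0$, gives a contraction in $\Omega$.
\end{remark}

\section{An eigenvalue bound in simply connected plane domains}
\label{s:plane}

\subsection{Statement}

\begin{proposition}
\label{p:plane}
Let $\cH$ be a Hilbert space. Let bounded self-adjoint operators $A(r)$, vectors $e(r),g(r)\in\cH$ and numbers $p(r)\ge0$ depend smoothly on $r>0$ and satisfy
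\begin{equation}
\label{e:system}
   2A'=ee^*+p\,gg^*,\qquad e'+Ae=p\,g .
\end{equation}
Set $q=|e|^2-p$. Then, under assumption \eqref{e:S},
\[
   \ind\int_\Omega\big(|\nabla v|^2-q|v|^2\big)\le\frac1{4\pi}\int_\Omega\big(|e|^2+p|g|^2\big).
\]
\end{proposition}

\begin{remark}
\label{r:TW}
Let $(\delta_n)$ be the canonical basis of $\ell^2(\N)$ and $S\delta_n=\delta_{n+1}$. With $X=\frac12(S+S^*)$ and $Y=\frac12(S-S^*)$, the choice
\[
   A=\exp(-rY)\,X\exp(rY),\qquad e=\exp(-rY)\,\delta_0,\qquad p=0
\]
solves \eqref{e:system} with $q=1$, and gives the non-strict form of the theorem of Tang and Wang. The idea of bounding the number of eigenvalues by the trace of the positive curvature of a unitary connection is theirs \cite{TangWang}. They follow the eigenphases of the boundary monodromy as the domain grows. We use instead an $L^2$ estimate in the manner of H\"ormander \cite{Hormander}, with a boundary condition of Atiyah--Patodi--Singer type \cite{APS}, and count the obstructions to solvability. Ejiri and Micallef \cite{EjiriMicallef} bound the Morse index of minimal surfaces by a count of this kind. The second vector $g$ is what allows $q$ to change sign.
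\end{remark}

\subsection{A Cauchy--Riemann system}
We identify $(r,z)$ with $\zeta=r+iz$ and write $\D$ for the unit disc.

\begin{lemma}
\label{l:CR}
Let $\omega=\Phi(\D)$, where $\Phi$ is holomorphic and injective near $\overline\D$. Let $A=A(r)$ be a Hermitian $n\times n$ matrix, smooth on $\overline\omega$, with $A'$ positive definite. Set
\[
   D=\partial_r-i\partial_z-A,\qquad \bar D=\partial_r+i\partial_z+A .
\]
There is a subspace $\cX\subset L^2(\omega)^n$ with $\codim\cX\le\frac1{2\pi}\int_\omega\tr A'$ such that every $\chi\in\cX$ can be written as $\chi=D\phi$, with $\phi\in H^1(\omega)^n$ and
\begin{equation}
\label{e:horm}
   2\int_\omega\langle\phi,A'\phi\rangle\le\int_\omega|\chi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\em (i) Energy identity.} Put $\nabla_z=\partial_z-iA$. Then
\[
   |D\phi|^2-|\bar D\phi|^2=4\Im\langle\partial_r\phi,\nabla_z\phi\rangle,
\]
\[
   \partial_r\Im\langle\phi,\nabla_z\phi\rangle-\partial_z\Im\langle\phi,\partial_r\phi\rangle
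   =2\Im\langle\partial_r\phi,\nabla_z\phi\rangle-\langle\phi,A'\phi\rangle .
\]
Parametrize $\partial\omega$ by $r(t)+iz(t)=\Phi(e^{it})$ and let $B(t)=z'(t)A(r(t))$. Green's formula gives
\begin{equation}
\label{e:energy}
   \int_\omega|D\phi|^2=\int_\omega|\bar D\phi|^2+2\int_\omega\langle\phi,A'\phi\rangle
   +2\int_0^{2\pi}\Im\langle\phi,(\partial_t-iB)\phi\rangle\,\rd t .
\end{equation}
By density this holds for all $\phi\in H^1(\omega)^n$, the last integral being a duality between $H^{1/2}$ and $H^{-1/2}$.

{\em (ii) Boundary condition.} Let $T(t)$ be the unitary solution of $T'=iBT$, $T(0)=\Id$. We have $\det T(2\pi)=\exp(i\int_0^{2\pi}\tr B\,\rd t)$. So we can write $T(2\pi)=\exp(2\pi i\alpha)$, with a Hermitian matrix $\alpha$ such that
\begin{equation}
\label{e:alpha}
   2\pi\tr\alpha=\int_0^{2\pi}\tr B\,\rd t=\int_\omega\tr A' .
\end{equation}
We choose an orthonormal basis of $\C^n$ in which $\alpha=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. The unitary matrix $G(t)=T(t)\exp(-it\alpha)$ is smooth and $2\pi$-periodic, and by \eqref{e:alpha} its determinant has winding number zero. Therefore $G$ extends to a smooth unitary matrix function on $\overline\omega$.

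Write $\phi=G\eta$, and let $\hat\eta_j(m)$ be the Fourier coefficients in $t$ of the trace of $\eta_j$. Since $(\partial_t-iB)G=G(\partial_t-i\alpha)$, the last term in \eqref{e:energy} equals
\[
   4\pi\sum_{j=1}^n\sum_{m\in\Z}(m-\alpha_j)\,|\hat\eta_j(m)|^2 .
\]
It is nonnegative on the closed subspace
\[
   \cV=\{\phi=G\eta\in H^1(\omega)^n:\ \hat\eta_j(m)=0\text{ whenever }m<\alpha_j\}.
\]
Thus \eqref{e:horm} holds on $\cX:=D\cV$. As $A'>0$, the operator $D$ is injective on $\cV$.

{\em (iii) Index.} The scalar operator $\partial_\zeta$ is an isomorphism
\[
   \{\eta\in H^1(\D):\hat\eta(m)=0\text{ for }m<1\}\longrightarrow L^2(\D).
\]
Indeed, it maps $H^1(\D)$ onto $L^2(\D)$, and its kernel consists of the antiholomorphic functions, whose traces are exactly the $H^{1/2}$ functions with modes $m\le0$. If the condition $m<1$ is replaced by $m<\alpha_j$, the Fredholm index becomes $1-\lceil\alpha_j\rceil$.

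Now $G^{-1}DG$ differs from $2\partial_\zeta$ by a term of order zero, which is compact from $H^1$ to $L^2$. The change of variables $\Phi$ multiplies $\partial_\zeta$ by a smooth function without zeros. So $D:\cV\to L^2(\omega)^n$ is Fredholm of index $\sum_j(1-\lceil\alpha_j\rceil)$. Since it is injective,
\[
   \codim\cX=\sum_j(\lceil\alpha_j\rceil-1)\le\tr\alpha,
\]
and \eqref{e:alpha} ends the proof.
\end{proof}

By taking direct sums, we may apply the lemma to a finite disjoint union of such domains $\omega$.

\subsection{Proof of Proposition \ref{p:plane}}
Let $\cN\subset C^\infty_c(\Omega)$ be a finite-dimensional space on which the form is negative definite. There is $\delta>0$ such that
\begin{equation}
\label{e:neg}
   \int_\Omega\big(|\nabla v|^2-q|v|^2\big)\le-\delta\int_\Omega|v|^2,\qquad v\in\cN .
\end{equation}
The supports of these functions meet finitely many components of $\Omega$. Restricting the Riemann maps of these components to slightly smaller discs, we find a finite disjoint union $\omega\Subset\Omega$ of domains as in Lemma \ref{l:CR} that contains all the supports. Let $I\subset(0,\infty)$ be a compact interval with $\overline\omega\subset I\times\R$.

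We first pass to finite dimension. Let $P$ be the orthogonal projection onto the span of the values of $e$ at $n$ equally spaced points of $I$. Then $|(\Id-P)e|=O(1/n)$, uniformly on $I$. On $P\cH$ we set, with $\varepsilon=n^{-3/2}$,
\[
   A_n=PAP+\tfrac12\varepsilon r\,\Id,\qquad e_n=Pe,\qquad g_n=Pg .
\]
From \eqref{e:system} we get
\[
   2A_n'=e_ne_n^*+p\,g_ng_n^*+\varepsilon\,\Id,\qquad e_n'+A_ne_n=p\,g_n+h_n,
\]
where $h_n=-PA(\Id-P)e+\frac12\varepsilon r\,e_n=O(1/n)$. Lemma \ref{l:CR}, applied to $A_n$, provides a space $\cX$ with
\begin{equation}
\label{e:codim}
   \codim\cX\le\frac1{4\pi}\int_\omega\big(|e|^2+p|g|^2+n^{-1/2}\big).
\end{equation}

Suppose that $v\in\cN$ and $ve_n\in\cX$, and let $\phi$ be given by the lemma for $\chi=ve_n$. The formal adjoint of $D$ is $-\bar D$, and $v$ has compact support. Hence
\[
   \int_\omega|ve_n|^2=\int_\omega\langle ve_n,D\phi\rangle
   =-\int_\omega\big\langle(\partial_rv+i\partial_zv)\,e_n+v\,p\,g_n+v\,h_n,\ \phi\big\rangle .
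\]
Since $2\langle\phi,A_n'\phi\rangle=|\langle e_n,\phi\rangle|^2+p|\langle g_n,\phi\rangle|^2+\varepsilon|\phi|^2$, the Cauchy--Schwarz inequality bounds the right-hand side by
\[
   \Big(\int_\omega|\partial_rv+i\partial_zv|^2+\big(p+\varepsilon^{-1}|h_n|^2\big)|v|^2\Big)^{1/2}
   \Big(2\int_\omega\langle\phi,A_n'\phi\rangle\Big)^{1/2}.
\]
We use \eqref{e:horm} and the identity $\int|\partial_rv+i\partial_zv|^2=\int|\nabla v|^2$ to conclude that
\[
   \int_\omega\big(|e_n|^2-p-\varepsilon^{-1}|h_n|^2\big)|v|^2\le\int_\omega|\nabla v|^2 .
\]
The coefficient on the left is $q+O(n^{-1/2})$. For large $n$, \eqref{e:neg} then forces $v=0$.

So $v\mapsto ve_n$ induces an injection of $\cN$ into the quotient by $\cX$, and $\dim\cN\le\codim\cX$. It remains to let $n\to\infty$ in \eqref{e:codim}. \qed

\section{The density of a Fourier mode}
\label{s:dens}

We now solve \eqref{e:system} with $q=q_k$. The construction is an infinite-rank version of the Moutard transformation \cite{MatveevSalle}. It is built on the separated solutions $\sqrt r\,J_k(r\sqrt{1-s^2})\,e^{isz}$ of $\Delta v+q_kv=0$, where $J_k$ is the Bessel function.

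\subsection{A Fredholm determinant}

\begin{notation}
Let $\cH=L^2(-1,1)$, with variable $s$, and let $Z$ be the multiplication by $s$. For $k\ge1$ and $r>0$ define real functions in $\cH$ by
\[
   \psi_k=\sqrt r\,J_k(\kappa r),\qquad f_k=\psi_k'-Z\psi_k,\qquad\text{where }\kappa=\sqrt{1-s^2}.
\]
The prime denotes the derivative in $r$. Let $K_k=K_k(r)$ be the operator with the symmetric kernel
\[
   K_k(s,t)=\frac{f_k(s)\psi_k(t)-\psi_k(s)f_k(t)}{2(s-t)},
\]
and set $W_k=\Id+K_k$. Finally, let $v_0,v_1,\dots$ be the orthonormal polynomials of the weight $\mu_0$ in \eqref{e:weight}, namely $v_n(\cos\vartheta)=\cos((n+\frac12)\vartheta)/\cos(\vartheta/2)$, and put
\[
   \Gamma_k(r)=\det\Big(\int_{-1}^1v_mv_n\,\mu_r\,\rd x\Big)_{0\le m,n<k}.
\]
\end{notation}

\begin{lemma}
\label{l:det}
The operator $K_k$ is of trace class, $W_k$ is positive and invertible, and
\begin{equation}
\label{e:det}
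   \det W_k=\det\big(\delta_{mn}-J_{m+n+1}(2r)\big)_{m,n\ge k}=e^{-r-r^2/2}\,\Gamma_k(r).
\end{equation}
\end{lemma}

The second equality is a case of the identities of Basor and Ehrhardt for Toeplitz plus Hankel determinants \cite{BasorEhrhardt}. We include the short argument, which also gives the positivity.

\begin{proof}
{\em (i) From $k$ to $k+1$.} Let $\tau=\sqrt{(1-s)/(1+s)}$, so that $\kappa=(1+s)\tau=(1-s)/\tau$. We abbreviate $u=\psi_k$, $w=\psi_{k+1}$, and write the variables $s,t$ as subscripts. The recurrence relations of the Bessel functions read
\[
   u'=\tfrac{k+1/2}{r}\,u-\kappa w,\qquad w'=\kappa u-\tfrac{k+1/2}{r}\,w .
\]
They give
\begin{align*}
   2(s-t)K_k(s,t)&=(1-t)\,\frac{u_sw_t}{\tau_t}-(1+s)\,\tau_sw_su_t-(s-t)\,u_su_t,\\
   2(s-t)\frac{\tau_s}{\tau_t}K_{k+1}(s,t)&=(1-s)\,\frac{u_sw_t}{\tau_t}-(1+t)\,\tau_sw_su_t
      -(s-t)\frac{\tau_s}{\tau_t}\,w_sw_t .
\end{align*}
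Subtracting, we find
\begin{equation}
\label{e:step}
   K_k(s,t)-\frac{\tau_s}{\tau_t}K_{k+1}(s,t)=-\frac12\,(u_s+\tau_sw_s)\Big(u_t-\frac{w_t}{\tau_t}\Big).
\end{equation}
Put $U_n=\tau^nJ_n(\kappa r)$ and $V_n=\tau^{-n}J_n(\kappa r)$. From $|J_n(x)|\le(x/2)^n/n!$ and $\kappa\tau^{\pm1}\le2$ we get $|\tau^{\pm j}J_n(\kappa r)|\le r^n/n!$ for $0\le j\le n$. So we can iterate \eqref{e:step}, the remainder tends to zero for $s\ne t$, and
\begin{equation}
\label{e:series}
   K_k(s,t)=-\frac r2\sum_{n\ge k}\big[\tau^{-k}(U_n+U_{n+1})\big](s)\;\big[\tau^{k}(V_n-V_{n+1})\big](t).
\end{equation}
By the same bound, \eqref{e:series} writes $-K_k$ as the product of two Hilbert--Schmidt operators, $\cH\to\ell^2\to\cH$. Hence $K_k$ is of trace class. The product in the opposite order has the same nonzero eigenvalues, with multiplicities. It is the matrix $H_k=(H_{mn})_{m,n\ge k}$, where
\[
   H_{mn}=\frac r2\int_{-1}^1(V_m-V_{m+1})(U_n+U_{n+1})\,\rd s .
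\]

{\em (ii) The matrix $H$.} With $y=(1-s)/2$ we have
\[
   U_n=\sum_{i\ge0}\frac{(-1)^i\,r^{n+2i}\,y^{n+i}(1-y)^i}{i!\,(n+i)!},
\]
and $V_n$ is obtained by exchanging $y$ and $1-y$. We multiply the series and integrate, using Euler's beta integral and $\sum_{i+j=l}\binom{m+l}{i}\binom{n+l}{j}=\binom{m+n+2l}{l}$. The result is, for all $m,n\ge0$,
\begin{equation}
\label{e:UV}
   \frac r2\int_{-1}^1V_mU_n\,\rd s
   =\sum_{l\ge0}\frac{(-1)^l\,r^{m+n+2l+1}}{(m+n+2l+1)\,l!\,(m+n+l)!}
   =\int_0^rJ_{m+n}(2t)\,\rd t .
\end{equation}
Therefore $H_{mn}=\int_0^r(J_{m+n}-J_{m+n+2})(2t)\,\rd t=J_{m+n+1}(2r)$. This proves the first equality in \eqref{e:det}.

{\em (iii) Factorization.} Let $S$ be the shift of Remark \ref{r:TW} and $M=S+S^*+\delta_0\delta_0^*$. This is the matrix of the multiplication by $2x$ in the basis $(v_n)$. Thus $(e^{-rM})_{mn}=c_{m-n}+c_{m+n+1}$, where the $c_j$ are the Laurent coefficients of $c(\xi)=e^{-r(\xi+1/\xi)}$. The operator
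\[
   E=e^{rS^*}e^{-rM}e^{rS}
\]
is positive and invertible, and
\[
   E_{mn}=\sum_{i,j\ge0}\frac{r^{i+j}}{i!\,j!}\,\big(c_{m-n+i-j}+c_{m+n+1+i+j}\big).
\]
The first sum is the coefficient of $\xi^{m-n}$ in $c(\xi)e^{r/\xi}e^{r\xi}=1$. The second is that of $\xi^{m+n+1}$ in $c(\xi)e^{2r/\xi}=e^{-r(\xi-1/\xi)}$. So
\[
   E_{mn}=\delta_{mn}-(-1)^{m+n}J_{m+n+1}(2r).
\]
It follows that $\Id-H_k$ is unitarily equivalent to the compression of $E$ to the indices $\ge k$. In particular it is positive and invertible, and so is $W_k$.

Jacobi's identity for complementary minors gives
\[
   \det(\Id-H_k)=\det E\cdot\det\big((E^{-1})_{mn}\big)_{m,n<k}.
\]
As $E^{-1}=e^{-rS}e^{rM}e^{-rS^*}$, and $e^{-rS}$ is lower triangular with unit diagonal, the last factor is $\Gamma_k(r)$. Finally, $E^{-1}E'$ is similar to
\[
   e^{rM}S^*e^{-rM}-M+S=\int_0^re^{tM}[M,S^*]\,e^{-tM}\,\rd t-\delta_0\delta_0^* ,
\]
and $[M,S^*]=\delta_0\delta_1^*-\delta_0\delta_0^*$ has trace $-1$. Hence $(\log\det E)'=-r-1$, and $\det E=e^{-r-r^2/2}$.
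\end{proof}

\subsection{Recurrence coefficients}
Put $\beta_n=b_0+\dots+b_{n-1}$, with $\beta_0=0$. In the basis $(\pi_n)$ attached to a fixed $r$, the three-term recurrence gives
\[
   \log\frac{\Gamma_k(r+t)}{\Gamma_k(r)}
   =\log\det\Big(\int_{-1}^1\pi_m\pi_n\,e^{2tx}\mu_r\,\rd x\Big)_{m,n<k}
   =2t\beta_k+2t^2a_k^2+O(t^3).
\]
Together with \eqref{e:det}, this shows that for $k\ge1$
\begin{equation}
\label{e:logder}
   \sigma_k:=-(\log\det W_k)'=r+1-2\beta_k,\qquad
   \sigma_k'=1-4a_k^2=\rho_k .
\end{equation}
The next lemma uses the usual integrations by parts for a semiclassical weight. See \cite{BasorChenEhrhardt} for the relation of the weights \eqref{e:weight} to the Toda and Painlev\'e equations.

\begin{lemma}
\label{l:rec}
For all $r>0$ and $n\ge0$,
\begin{gather}
\label{e:ab}
   1-b_n\le\frac{n+\frac14}{r},\qquad 4a_n^2\le\frac{n(n-\frac12)}{r^2},\\
\label{e:string}
   r\,(1-a_n^2-b_n^2-a_{n+1}^2)=n\,b_n+\beta_{n+1}-\tfrac12 .
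\end{gather}
\end{lemma}

\begin{proof}
Here $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mu_r\,\rd x)$. The polynomial $\pi_n$ is a multiple of $x^n-\beta_nx^{n-1}+\dots$, and $a_n$ is the quotient of the leading coefficients of $\pi_{n-1}$ and $\pi_n$. Hence
\[
   \langle x\partial_x\pi_n,\pi_n\rangle=n,\qquad
   \langle x^2\partial_x\pi_n,\pi_n\rangle=nb_n+\beta_n,\qquad
   \langle(1-x)\partial_x\pi_n,\pi_{n-1}\rangle=\frac{n-\beta_n}{a_n},
\]
the last one for $n\ge1$. The functions $(1-x)\mu_r$ and $(1-x^2)\mu_r$ vanish at $\pm1$, and
\begin{align*}
   \partial_x\big((1-x)\mu_r\big)&=\Big(2r(1-x)-1+\frac1{1+x}\Big)\mu_r,\\
   \partial_x\big((1-x^2)\mu_r\big)&=\big(2r(1-x^2)+1-2x\big)\mu_r .
\end{align*}
Integrating the derivative of $(1-x^2)\pi_n^2\mu_r$ gives \eqref{e:string}. Integrating that of $(1-x)\pi_n^2\mu_r$ gives
\[
   2r(1-b_n)=2n+1-d_n,\qquad\text{where}\quad d_n=\int_{-1}^1\frac{\pi_n^2\,\mu_r}{1+x}\,\rd x\ge\frac12 ,
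\]
which is the first inequality in \eqref{e:ab}. For $n\ge1$, the function $(1-x)\pi_n\pi_{n-1}\mu_r$ gives
\[
   2ra_n=\frac{n-\beta_n}{a_n}+\int_{-1}^1\frac{\pi_n\pi_{n-1}\,\mu_r}{1+x}\,\rd x .
\]
For a polynomial $F$ of degree at most $n$, orthogonality shows that $\int F\pi_n\mu_r/(1+x)$ equals $F(-1)\int\pi_n\mu_r/(1+x)$. So the last integral is $d_n\,\pi_{n-1}(-1)/\pi_n(-1)$, which is negative. We conclude that
\[
   2ra_n^2\le n-\beta_n\le\frac1r\sum_{j<n}\big(j+\tfrac14\big)=\frac{n(n-\frac12)}{2r}.\qedhere
\]
\end{proof}

\subsection{Solution of the differential system}

\begin{lemma}
\label{l:system}
For each $k\ge1$, the system \eqref{e:system} has a smooth solution on $(0,\infty)$, with $A$ bounded and self-adjoint, such that
\[
   p\ge0,\qquad |e|^2-p=q_k,\qquad |e|^2+p|g|^2=\rho_k .
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Bessel's equation $\psi''=(Z^2-q)\psi$ becomes
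\begin{equation}
\label{e:psif}
   \psi'=Z\psi+f,\qquad f'=-Zf-q\psi .
\end{equation}
The definition of the kernel and \eqref{e:psif} yield two relations of a kind familiar from \cite{TracyWidom}:
\begin{equation}
\label{e:W}
   [Z,W]=\tfrac12(f\psi^*-\psi f^*),\qquad W'=-\tfrac12(f\psi^*+\psi f^*).
\end{equation}
In particular $K$ is smooth in the trace norm. Let $\Psi$ be the solution of the linear equation
\[
   \Psi'=\tfrac12\,\Psi\,\psi f^*\,W^{-1},\qquad\Psi(1)=W(1)^{-1/2}.
\]
It is invertible. Both $\Psi^*\Psi$ and $W^{-1}$ solve $X'=\frac12(X\psi f^*W^{-1}+W^{-1}f\psi^*X)$ and they agree at $r=1$, so $\Psi^*\Psi=W^{-1}$. We define
\[
   e=\Psi f,\qquad g=\Psi\psi,\qquad A=\Psi Z\Psi^{-1}+\tfrac12\,ge^*,\qquad p=|e|^2-q .
\]
Then $\Psi'=\frac12ge^*\Psi$. Since $\Psi^{-1}=W\Psi^*$, the first relation in \eqref{e:W} gives
\[
   A-A^*=\Psi[Z,W]\Psi^*+\tfrac12(ge^*-eg^*)=0 .
\]
From \eqref{e:psif} we obtain
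\begin{align*}
   g'&=\tfrac12\,ge^*g+\Psi Z\Psi^{-1}g+e=Ag+e,\\
   e'&=\tfrac12|e|^2g-\Psi Z\Psi^{-1}e-qg=-Ae+p\,g .
\end{align*}
Consequently
\[
   2A'=[ge^*,A]+(Ag+e)\,e^*+g\,(-Ae+p\,g)^*=ee^*+p\,gg^* .
\]
Thus \eqref{e:system} holds.

The number $\langle e,g\rangle=\langle f,W^{-1}\psi\rangle$ is real, and by \eqref{e:W} it equals $-\tr(W^{-1}W')=\sigma_k$. By \eqref{e:logder},
\[
   \rho_k=\langle e,g\rangle'=|e|^2+p|g|^2=q_k+p\,(1+|g|^2).
\]
On the other hand, \eqref{e:ab} gives $\rho_k\ge1-k(k-\frac12)/r^2\ge q_k$, because $k\ge1$. Hence $p\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mode}}
Inequality \eqref{e:mode} follows from \eqref{e:qk}, Proposition \ref{p:plane} and Lemma \ref{l:system}. That lemma also shows that $\rho_k\ge0$, and with \eqref{e:ab} this gives the first part of \eqref{e:rho}. It remains to bound $\sum_k\rho_k$.

{\em (i) We have $0\le b_n<1$.} Clearly $|b_n|<1$. At $r=0$ we have $b_0=\frac12$ and $b_n=0$ for $n\ge1$. So \eqref{e:logder} gives $\sigma_k=\int_0^r\rho_k\ge0$ for $k\ge1$. It also gives $b_0'=2a_1^2$, whence $b_0\ge\frac12$. For $n\ge1$ we rewrite \eqref{e:string} as
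\[
   b_n\,(n+rb_n)=\tfrac r4(\rho_n+\rho_{n+1})+\tfrac12\sigma_{n+1}\ge0 .
\]
By \eqref{e:ab} and $b_n>-1$, we have $n+rb_n\ge\max\{r-\frac14,\,n-r\}>0$. Hence $b_n\ge0$.

{\em (ii) Two sum rules.} The matrix $H_k$ is an entire function of $r$. As $k\to\infty$ its trace norm tends to zero faster than any power of $1/k$, locally uniformly in $r\in\C$. By \eqref{e:det} and Cauchy's estimates, $k\sigma_k\to0$ and $\rho_k\to0$.

Now add the identities \eqref{e:string} for $n<k$. Since $nb_n+\beta_{n+1}=(n+1)\beta_{n+1}-n\beta_n$, we find
\[
   r\Big(\frac k2+\frac14+\frac12\sum_{n=1}^{k-1}\rho_n+\frac{\rho_k}4-\sum_{n<k}b_n^2\Big)
   =k\big(\beta_k-\tfrac12\big)=\frac k2\,(r-\sigma_k).
\]
Letting $k\to\infty$ here and in \eqref{e:logder}, we get
\begin{equation}
\label{e:rules}
   \sum_{k\ge1}\rho_k=2\sum_{n\ge0}b_n^2-\frac12,\qquad \sum_{n\ge0}b_n=\frac{r+1}2 .
\end{equation}

{\em (iii) Conclusion.} If $r\le2$, then $\sum b_n^2\le\sum b_n\le\frac r3+\frac56$. If $r\ge2$, we note that (i) and \eqref{e:ab} imply
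\[
   2b_n-b_n^2=1-(1-b_n)^2\ge\Big(1-\frac{(n+\frac14)^2}{r^2}\Big)_+ .
\]
Lemma \ref{l:A1} then gives $\sum b_n^2\le(r+1)-(\frac23r+\frac16)=\frac r3+\frac56$ again. By \eqref{e:rules}, $\sum_k\rho_k\le\frac23r+\frac76$. \qed

\section{Summation of the modes}
\label{s:main}

\subsection{The axisymmetric mode}
The potential $q_0$ is not integrable at the axis, so Proposition \ref{p:plane} is of no use for $k=0$. For a single mode, however, Berezin's argument \cite{Berezin} is precise enough.

\begin{lemma}
\label{l:zero}
For every bounded meridian domain, $N_0\le\frac3{4\pi}|\Omega|$.
\end{lemma}

\begin{proof}
Let $w_j$, $1\le j\le N_0$, be the axisymmetric eigenfunctions with eigenvalues $\Lambda_j<1$, orthonormal for $r\,\rd r\,\rd z$. The transform
\[
   \hat w(\xi,\eta)=\frac1{\sqrt{2\pi}}\int_\Omega w\,J_0(\xi r)\,e^{-i\eta z}\,r
\]
is an isometry into $L^2(\xi\,\rd\xi\,\rd\eta)$ on $\{\xi>0\}$, and it turns the Dirichlet integral into the form of the multiplier $\xi^2+\eta^2$. By Bessel's inequality, $\sum_j|\hat w_j|^2\le\frac1{2\pi}\int_\Omega rJ_0(\xi r)^2$. Hence
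\[
   N_0\le\sum_j(2-\Lambda_j)
   \le\frac1{2\pi}\int_\Omega\Big(\iint(2-\xi^2-\eta^2)_+\;rJ_0(\xi r)^2\,\xi\,\rd\xi\,\rd\eta\Big).
\]
We substitute $(\xi,\eta)=t(\sqrt{1-s^2},s)$ and use \eqref{e:UV} with $m=n=0$. The inner integral becomes
\[
   \int_0^{\sqrt2}(2-t^2)\,t\,\Big(\int_0^{2tr}J_0(x)\,\rd x\Big)\rd t\ \le\ \sup_{X>0}\int_0^XJ_0(x)\,\rd x .
\]
The areas of the successive arches of $J_0$ decrease \cite{Cooke}. So the supremum is attained at the first zero of $J_0$, which is less than $2.405$. Since $J_0(x)\le(1-x^2/8)^2$ up to that zero, the supremum is at most $\int_0^{2.405}(1-x^2/8)^2\,\rd x<\frac32$.
\end{proof}

\subsection{Proof of Theorem \ref{t:all}}
Put $F_k=\frac1{4\pi}\int_\Omega\rho_k$. By Lemma \ref{l:zero} and \eqref{e:rho},
\begin{equation}
\label{e:total}
   N_0+2\sum_{k\ge1}F_k\le\frac1{4\pi}\int_\Omega\Big(3+\frac43r+\frac73\Big)
   =\frac{|\breve\Omega|}{6\pi^2}+\frac4{3\pi}|\Omega| .
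\end{equation}
As $N_k\le F_k$, \eqref{e:sum} gives \eqref{e:all}. The right-hand side of \eqref{e:all} equals
\[
   \frac{|\breve\Omega|}{6\pi^2}\Big(\lambda^{3/2}+\frac{4\lambda}{\bar r}\Big)
   \le\frac{|\breve\Omega|}{6\pi^2}\Big(\sqrt\lambda+\frac4{3\bar r}\Big)^3 .
\]
Letting $\lambda$ decrease to $\lambda_j$ we obtain \eqref{e:freq}. \qed

\subsection{A weighted sum with a boundary term}
Every difference $F_k-N_k$ is nonnegative. Their sum is therefore at least as large as any sum with weights in $[0,1]$. This is useful because a sharp estimate with a negative boundary term is available for weights of order $k^2$.

\begin{lemma}
\label{l:moment}
For every bounded meridian domain,
\[
   \sum_{k\ge1}\big(k^3-(k-1)^3\big)N_k\le
   \int_\Omega r^3\Big(\frac1{10\pi}-\frac3{40\max\{\ell,\pi\}}\Big).
\]
\end{lemma}

The proof treats $-\nu^2$ as a spectral parameter in the variable $\log r$, as in Glaser, Grosse and Martin \cite{GGM}, and takes the boundary term from one-dimensional sections, as in Weidl \cite{Weidl}. It uses the following theorem of Laptev and Weidl \cite{LaptevWeidl}. \emph{If $Q(t)\ge0$ is a measurable family of compact operators on a separable Hilbert space, with $\tr Q^2\in L^1(\R)$, then the negative eigenvalues $-\nu_j^2$ of $-\partial_t^2-Q$, where $\nu_j>0$, satisfy}
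\begin{equation}
\label{e:LW}
   \sum_j\nu_j^3\le\frac3{16}\int_\R\tr Q(t)^2\,\rd t .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:moment}]
Let $T_r$ be the operator $-\partial_z^2$ with Dirichlet conditions on $\Omega_r=\{z:(r,z)\in\Omega\}$. For $r=e^t$ let $Q(t)=r^2(1-T_r)_+$, extended by zero to $L^2(\R)$. This family is measurable, since the quadratic form of $(1+T_r)^{-1}$, extended by zero, is lower semicontinuous in $r$. In the variables $(t,z)$, the form in \eqref{e:Nnu} is
\[
   \iint\Big(|\partial_tw|^2+\nu^2|w|^2+r^2\big(|\partial_zw|^2-|w|^2\big)\Big)\rd t\,\rd z ,
\]
and it is bounded below by the form of $-\partial_t^2-Q+\nu^2$. So $N_k\le\#\{j:\nu_j>k\}$, and \eqref{e:LW} gives
\[
   \sum_{k\ge1}\big(k^3-(k-1)^3\big)N_k\le\sum_j\nu_j^3
   \le\frac3{16}\int_0^\infty r^3\,\tr(1-T_r)_+^2\,\rd r .
\]
A component of $\Omega_r$ of length $\ell$ contributes $\sum_{j\ge1}(1-\pi^2j^2/\ell^2)_+^2$ to this trace. This contribution is at most
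\[
   \ell\,\Big(\frac8{15\pi}-\frac2{5\max\{\ell,\pi\}}\Big),
\]
by Lemma \ref{l:A2} if $\ell\ge\pi$, and because it vanishes if $\ell<\pi$. Adding up the components proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:polya}}
Define the weights
\[
   \gamma_k=\frac{k^3-(k-1)^3}{3R^2}\quad\text{if } 1\le k\le R+\tfrac14,
   \qquad\gamma_k=0\quad\text{otherwise}.
\]
Since $k^2-k+\frac13\le(k-\frac14)^2$ for $k\ge1$, we have $0\le\gamma_k\le1$. Hence
\begin{equation}
\label{e:weights}
   N\le N_0+2\sum_{k\ge1}F_k-2\sum_{k\ge1}\gamma_k\,(F_k-N_k).
\end{equation}
Let $r\le R$. By \eqref{e:rho} we have $\rho_k(r)\ge(1-(k-\frac14)^2/r^2)_+$, and this lower bound vanishes for $k>R+\frac14$. Writing it as an integral, we get
\[
   3R^2\sum_{k\ge1}\gamma_k\,\rho_k(r)\ge\int_0^r\big\lfloor t+\tfrac14\big\rfloor^3\,\frac{2t}{r^2}\,\rd t
   \ge\int_0^r\Big(t^3-\frac94t^2\Big)\frac{2t}{r^2}\,\rd t=\frac25r^3-\frac98r^2 ,
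\]
where we used $\lfloor t+\frac14\rfloor^3\ge(t-\frac34)_+^3\ge t^3-\frac94t^2$.

We divide by $4\pi$, integrate over $\Omega$, and subtract the inequality of Lemma \ref{l:moment}. The terms $r^3/(10\pi)$ cancel, and we are left with
\[
   2\sum_{k\ge1}\gamma_k\,(F_k-N_k)\ge\int_\Omega\Big(\frac{r^3}{20R^2\max\{\ell,\pi\}}-\frac3{16\pi}\Big).
\]
Insert this and \eqref{e:total} into \eqref{e:weights}. Since $\frac4{3\pi}+\frac3{16\pi}=\frac{73}{48\pi}<\frac12$, we obtain \eqref{e:gain} for $\lambda=1$, and by dilation for all $\lambda$.

Now assume \eqref{e:flat}. If $\lambda\le\pi^2/L^2$, then $N(\lambda)=0$ by Poincar\'e's inequality on the segments parallel to the axis. Otherwise $\max\{\ell,\pi/\sqrt\lambda\}\le L$. By Jensen's inequality $\int_\Omega r^3\ge\bar r^{\,3}|\Omega|$, so the integral in \eqref{e:gain} is nonnegative, and \eqref{e:polya} follows.

Finally, suppose that $\Omega$ has distance $d$ to the axis and diameter at most $d/12$. Then $L\le d/12$, $\bar r\ge d$ and $R\le\frac{13}{12}d$. Hence $\bar r^{\,3}/R^2\ge\frac{144}{169}d>\frac{10}{12}d\ge10L$. \qed

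\section{Comparison of results, remaining cases}
\label{s:comp}

\subsection{Comparison}
Theorem \ref{t:all} is P\'olya's inequality with the extra factor $1+4/(\bar r\sqrt\lambda)$. This is smaller than the Berezin--Li--Yau factor $(5/3)^{3/2}$ once $\bar r\sqrt\lambda\ge3.5$, and it is at most $1+\varepsilon$ once $\lambda\ge16/(\varepsilon\bar r)^2$.

The explicit remainder estimates of \cite{NetrusovSafarov,JiangLin} need no symmetry. In a Lipschitz domain they are of order $\lambda\log\lambda$, and they depend on the volume of the neighborhoods of the boundary. The remainder in \eqref{e:all} is of order $\lambda$ even for a fractal boundary. Like the norm equivalences of \cite{CDH}, it does not distinguish between sections that touch the axis and sections that are arbitrarily close to it.

The three-dimensional domains listed in the introduction are tiles, products or separable domains, or they satisfy a smallness condition tied to their shape. In Theorem \ref{t:polya} the shape of the section is free, and the condition involves only the three lengths $L$, $\bar r$ and $R$.

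The theorem also gives information when \eqref{e:flat} fails. Let $m(r)$ be the number of components of $\Omega_r$, so that $\int_\Omega r^3/\ell=\int_0^Rr^3m(r)\,\rd r$. If this quantity, which may be infinite, exceeds $10R^2|\Omega|$, then \eqref{e:gain} and monotone convergence show that P\'olya's inequality holds for all but finitely many eigenvalues.

\subsection{Remaining cases}
For a general section satisfying \eqref{e:S}, we fall short of the conjecture by the term $4/(3\bar r)$ in \eqref{e:freq}. The constants $4$ and $10$ are not optimal. However, the remainder cannot be removed just by summing the densities more carefully. Indeed, \eqref{e:rho} shows that $2\sum_{k\ge1}\rho_k\ge\frac43r-\frac12-o(1)$ as $r\to\infty$, while by Weyl's law the mode $k=0$ needs a density at least $1$.

Assumption \eqref{e:S} enters through Lemma \ref{l:CR}. Sections with holes, which correspond to toroidal cavities, are not covered, and neither is the Neumann problem.

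\appendix

\section{Two elementary sums}

\begin{lemma}
\label{l:A1}
For $r\ge2$ we have $\sum_{n\ge0}\big(1-(n+\frac14)^2/r^2\big)_+\ge\frac23r+\frac16$.
\end{lemma}

\begin{proof}
Choose an integer $m$ such that $s=m-\frac14$ satisfies $d:=s-r\in[-\frac12,\frac12]$. We have $\sum_{n<m}(n+\frac14)^2=\frac{s^3}3-\frac s{12}-\frac1{64}$. Keeping only the terms $n<m$, we bound the sum from below by
\[
   s+\frac14-\frac{s^3}{3r^2}+\frac{s}{12r^2}
   =\frac23r+\frac14-\frac1{6r}+\frac{(\frac14-d^2)(r+\frac d3)}{r^2}\ \ge\ \frac23r+\frac16 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{l:A2}
For $x\ge1$ we have $\sum_{j\ge1}(1-j^2/x^2)_+^2\le\frac8{15}x-\frac25$.
\end{lemma}

\begin{proof}
The Fourier transform of $h(s)=(1-s^2)_+^2$ is
\[
   \hat h(\xi)=\int h(s)\,e^{-i\xi s}\,\rd s=16\,\xi^{-5}\big((3-\xi^2)\sin\xi-3\xi\cos\xi\big),
   \qquad\hat h(0)=\tfrac{16}{15}.
\]
For $\xi\ge2\pi$ we have $|\hat h(\xi)|\le16\,\xi^{-5}(\xi^4+3\xi^2+9)^{1/2}\le17\,\xi^{-3}$. By Poisson's formula the sum equals
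\[
   \frac8{15}x-\frac12+x\sum_{m\ge1}\hat h(2\pi mx),
\]
and the last term is at most $17(2\pi)^{-3}\sum_{m\ge1}m^{-3}<\frac1{10}$.
\end{proof}

\end{document}
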